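\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\p}{\mathcal{P}}
\newcommand{\e}{\epsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}

\title{Leading eigenvalues and relaxation rates\\
for coarse-grained intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spectrum nearest the unit circle for Ulam's approximation of
a Pomeau--Manneville map $T(x)\approx x+cx^{1+\alpha}$. With $N$ equal cells
and $0<\alpha\le1$, the $(k+1)$st eigenvalue in order of decreasing modulus is
real, simple and equal to $1-(c+o(1))k^{1+\alpha}N^{-\alpha}$ as $N\to\infty$,
for each fixed $k$. For $\alpha>1$ the numbers $k^{1+\alpha}$ in this formula
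are replaced by the zeros of an explicit entire function. For $\alpha<1$ we
also find a correction of order $1/N$ and the limiting shapes of the positive
and negative parts of the second eigenfunction. The method applies equally to
the perturbed transfer operator of Froyland, Murray and Stancevic, who
constructed one eigenvalue, found its distance from $1$ up to a factor of two,
and conjectured that it is the second largest real eigenvalue. We give a
two-term expansion of this eigenvalue and prove that, on functions of bounded
variation, it is simple and is the second largest spectral value in modulus.
\end{abstract}

\noindent{\em Keywords:\/} Spectral gap, intermittency, Ulam's method,
jump transformation, birth process

\noindent 2020 MSC numbers: 37E05, 37M25, 37C30

\section{Introduction}

The Perron--Frobenius operator $\p$ of a uniformly expanding interval map is
quasi-compact on functions of bounded variation, and its eigenvalues near the
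unit circle describe the slowest ways in which densities relax. These
eigenvalues can be computed. Ulam's method \cite{Ulam} replaces the map by a
Markov chain on $N$ equal cells, and under standard expansion hypotheses it
recovers both the invariant density \cite{Li} and the leading isolated
eigenvalues \cite{KL} as $N\to\infty$.

An indifferent fixed point, $T(x)\approx x+cx^{1+\alpha}$, destroys the
spectral gap of $\p$. Ulam's method still approximates the invariant measure
for large classes of such maps, as Blank \cite{Blank} and Murray \cite{Murray}
showed, and schemes based on inducing give finer information about the density
\cite{BBD,KWW}. The Ulam chains themselves mix exponentially, at a rate which
degenerates as $N$ grows. Ermann and Shepelyansky \cite{ES} observed a gap of
order $1/N$ for $\alpha=1$, and argued heuristically for the order
$N^{-\alpha}$ in general. The same time scale appears in the work of Liverani,
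Saussol and Vaienti \cite{LSV}, who smooth densities at scale $\e$ once in
every $O(\e^{-\alpha})$ iterates.

The closest earlier work is that of Froyland, Murray and Stancevic \cite{FMS}.
They found the scaling $N^{-\alpha}$ numerically, and to explain it they
introduced an operator which averages on the single cell $[0,\e)$. Let $q_1$
be the probability of leaving this cell in one step. For $\alpha<1$ and a
Markov cell, their main result \cite[Theorems 5.4 and 5.6]{FMS} gives an
eigenvalue $\lambda^\e$ with
\begin{equation}\label{e.fms}
q_1<1-\lambda^\e<2q_1 ,
\end{equation}
and an eigenfunction whose positive part tends to half the invariant density
$f^*$. They conjecture \cite[Section 6.1]{FMS} that $\lambda^\e$ is the second
largest real eigenvalue. Their fixed point argument does not control the rest
of the spectrum, so it gives no lower bound for the gap, and the passage to
the Ulam matrix is supported by computation only.

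Later work has concentrated on open systems. Holes away from the fixed point
are treated in \cite{DF,DT}. For holes shrinking to the fixed point, the
asymptotics of the escape rate were found by Knight and Munday \cite{KM} for
piecewise linear maps, and by Bonanno and Tikekar \cite{BT} for nonlinear maps
with any degree of intermittency. These asymptotics concern the top eigenvalue
of a positive operator. We know of no earlier proof of the conjecture above,
or of the order $N^{-\alpha}$ for the gap of the Ulam matrix. Both follow from
the results of this paper, which are as follows.

\paragraph{The Ulam matrix.}
Let $1=\lambda_1,\lambda_2,\dots$ be the eigenvalues in order of decreasing
modulus, and let $N\to\infty$.
\begin{enumerate}
\item \emph{The case $\alpha\le1$:} For each fixed $k\ge1$, $\lambda_{k+1}$ is
real and simple, and
\[
N^\alpha(1-\lambda_{k+1})\to c\,k^{1+\alpha}
\]
(Theorem~\ref{th.main}). For $\alpha<1$, Theorem~\ref{th.second} determines
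$\lambda_{k+1}$ up to an error $o(1/N)$, and Theorem~\ref{th.shape} describes
the second eigenfunction.
\item \emph{The case $\alpha>1$:} The limits of $N^\alpha(1-\lambda)/c$, for
the leading eigenvalues $\lambda\ne1$, are the zeros of
\[
\sum_{m\ge1}m^{-\alpha}\prod_{k<m}\Bigl(1-\frac{s}{k^{1+\alpha}}\Bigr).
\]
The gap is again asymptotic to a positive multiple of $N^{-\alpha}$
(Theorem~\ref{th.main}).
\end{enumerate}
The grid need not be Markov, and we assume neither that the branches are
globally convex nor that any slope exceeds two.

\paragraph{The one-cell perturbation.}
For the operator of \cite{FMS} we replace \eqref{e.fms} by
\[
1-\lambda^\e=q_1+e^{1/\alpha}\,\frac{f^*(x_0)}{T'(x_0^+)}\,\e+o(\e),
\]
where $x_0$ is the breakpoint of $T$ and $q_1=(c+o(1))\e^\alpha$. On functions
of bounded variation, $1$ and $\lambda^\e$ are simple, and the distance from
the rest of the spectrum to the unit circle exceeds any fixed multiple of
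$\e^\alpha$ once $\e$ is small (Corollary~\ref{cor.fms}). This proves the
conjecture and excludes complex competitors as well.

\paragraph{The method and its sources.}
We factor the coarse-grained operator through a jump operator. For the
unperturbed map this device goes back to Prellberg and Slawny \cite{PS}. It is
closely related to operator renewal theory \cite{Sarig,Gouezel}, and is used
for open systems in \cite{BT}. Monotonicity under Ulam averaging was exploited
in \cite{Blank,Murray}, and our stability argument is in the spirit of
\cite{KL}. Kaufmann, Lustfeld and Bene \cite{KLB} argued heuristically, for a
different perturbation, that the left branch dictates the eigenvalues near
$1$. The main new step here is a tail estimate for the Ulam chain with its
first $K$ cells removed. It is uniform in $N$ and improves as $K$ grows, which
lets us control the jump operator beyond any given number of its poles.

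\paragraph{Outline of the paper.}
Section~\ref{sec.maps} fixes the class of maps and recalls their invariant
densities. Section~\ref{sec.model} defines the two coarse grainings and a
birth process which predicts the answer. The uniform estimates are in
Section~\ref{sec.jump}, and the main theorems are stated and proved in
Section~\ref{sec.eigen}. Section~\ref{sec.num} compares them with published
computations.

\section{Pomeau--Manneville maps and their invariant densities}\label{sec.maps}

Integrals without limits are Lebesgue integrals over $[0,1]$. The space $BV$
consists of the complex functions with finite essential variation on $(0,1)$,
with norm $\|f\|=\var f+\|f\|_1$. Thus $\|f\|_\infty\le\|f\|$, and closed
balls of $BV$ are compact in $L^1$. We write $a\sim b$ if $a/b\to1$, and
$a\asymp b$ if $a/b$ stays between two positive constants.

The map $T$ has two increasing branches, from $[0,x_0]$ and from $[x_0,1]$
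onto $[0,1]$. The first is $C^1$ on $[0,x_0]$ and $C^2$ on $(0,x_0]$, and the
second is $C^2$ on $[x_0,1]$. Both have derivative greater than $1$, except
that $T'(0)=1$. For some $c,\alpha>0$,
\begin{equation}\tag{T}
T''(x)\sim c\,\alpha(1+\alpha)\,x^{\alpha-1}\qquad(x\to0).
\end{equation}
Hence $T(x)-x\sim cx^{1+\alpha}$, and $T$ is convex near $0$. This class
contains the maps of \cite{FMS}, whose smoothness and expansion hypotheses we
understand to hold up to the ends of the branches.

Let $u$ and $v$ be the inverses of the left and right branches, and put
$\theta=\max v'<1$. Then
\[
\p=A+B,\qquad Af=u'\cdot f\circ u,\qquad Bf=v'\cdot f\circ v .
\]
Both $A$ and $B$ are bounded on $BV$ and on $C[0,1]$. Put $y_n=u^n(1)$. Since
\begin{equation}\label{e.abel}
u(x)^{-\alpha}-x^{-\alpha}\to c\alpha\qquad(x\to0),
\end{equation}
we have $y_n\sim(c\alpha n)^{-1/\alpha}$ and $y_n-y_{n+1}=O(n^{-1-1/\alpha})$.

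\subsection*{The jump transformation}

The jump transformation equals $T^n$ on $(y_n,y_{n-1})$. Its inverse branches
are $\xi_n=u^{n-1}\circ v$, with transfer operators
$R_nf=BA^{n-1}f=\xi_n'\cdot f\circ\xi_n$. The function $\log u'$ has bounded
variation and the intervals $u^j[x_0,1]=[y_{j+1},y_j]$ do not overlap, so
$(u^j)'\le C(y_j-y_{j+1})$ on $[x_0,1]$. The chain rule then gives
$|(\log(u^n)')'|\le C\sum_jy_j^{\alpha-1}(y_j-y_{j+1})<\infty$ on $[x_0,1]$.
Consequently
\begin{equation}\label{e.dist}
\xi_n'\le\theta,\qquad|\xi_n''|\le C\xi_n',\qquad
\|R_n\|\le Cn^{-1-1/\alpha}.
\end{equation}

Put $M(\lambda)=\sum_{n\ge1}\lambda^{-n}R_n$ for $|\lambda|\ge1$. We use the
following classical facts about full-branch maps satisfying \eqref{e.dist}
(see \cite[Chapter 4]{Aaronson} and \cite{Rychlik}). The distortion bound in
\eqref{e.dist} holds uniformly for all compositions of the $\xi_n$. The fixed
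points of $M(1)$ in $L^1$ are the multiples of a Lipschitz probability density
$h$ with $\min h>0$. On $BV$, the eigenvalue $1$ of $M(1)$ is simple and the
remaining spectrum lies in a disc $|\lambda|\le\mathrm{const}<1$.

The mean jump time $\tau=\sum_{n\ge1}n\int R_nh=\sum_{n\ge0}\int A^nh$ is
finite exactly when $\alpha<1$. In that case the invariant probability density
of $T$ is $f^*=\tau^{-1}\sum_{n\ge0}A^nh$, which is continuous on $(0,1]$.
Evaluating $Bf^*=h/\tau$ at $0$ gives
\begin{equation}\label{e.gamma}
\gamma:=\frac{f^*(x_0)}{T'(x_0^+)}=\frac{h(0)}{\tau}.
\end{equation}

\begin{lemma}\label{lem.aper}
If $|\lambda|=1$, $0\ne f\in BV$ and $M(\lambda)f=f$, then $\lambda=1$ and $f$
is a multiple of $h$.
\end{lemma}

\begin{proof}
We have $|f|\le M(1)|f|$, and the two sides have the same integral. So they
are equal, and $|f|$ is a positive multiple of $h$. Equality in the triangle
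inequality shows that $\lambda^{-1}f(v(x))$ and $f(x)$ have the same argument
for almost every $x$. As $x\to1$, both $f(x)$ and $f(v(x))$ tend to
$f(1^-)\ne0$. Hence $\lambda=1$.
\end{proof}

\section{Coarse graining and a birth process model}\label{sec.model}

For small $\e>0$ put
\[
J_k=[(k-1)\e,k\e),\qquad\sigma=c\,\e^\alpha,\qquad a_k=k^{1+\alpha}.
\]
We study $\p_\e=E_\e\p$ on $BV$ for two averaging operators $E_\e$.

\paragraph{(U) Ulam's method.}
Here $\alpha>0$, $\e=1/N$, and $E_\e$ is the conditional expectation for the
partition $J_1,\dots,J_N$. The non-zero eigenvalues of $\p_\e$ are those of
the Ulam matrix. Put
\[
e_k=\e^{-1}\chi_{J_k},\qquad q_k=\frac{k\e-u(k\e)}{\e}.
\]
The $q_k$ increase with $k$, and $q_k\sim a_k\sigma$ for fixed $k$.

\paragraph{(O) Averaging on one cell.}
Here $\alpha<1$ and
\[
E_\e f=e_1\int_{J_1}f+\chi_{[\e,1]}f,\qquad
e_1=\frac{v'\,\chi_{J_1}}{v(\e)-v(0)} .
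\]
Put $q_1=\int_{u(\e)}^\e e_1\sim\sigma$ and $e_2=q_1^{-1}\chi_{[\e,1]}Ae_1$,
a probability density on $[\e,T(\e)]$. When $\e=y_n$ for some $n$, $\p_\e$ is
the operator $\mathcal L^\e_T$ of \cite[Section 5.4]{FMS}. Our $\e$ and $q_1$
are called $\e_0$ and $\e_2/\e_1$ there.

\medskip
In both cases $E_\e$ is a positive projection which preserves integrals, and
for small $\e$
\begin{equation}\label{e.E}
\|E_\e f\|_\infty\le2\|f\|_\infty,\qquad
\var E_\e f\le\var f+C\e\|f\|_\infty .
\end{equation}
Indeed, averaging over intervals does not increase variation, and in case (O)
we have $\|\e e_1-\chi_{J_1}\|=O(\e)$. As $\e\to0$, $E_\e f\to f$ in $L^1$ for
$f\in L^1$, and uniformly for $f\in C[0,1]$.

\subsection*{A birth process model}

This paragraph is motivation only. Near the origin the Ulam chain stays in
$J_k$ with probability $1-q_k$ and otherwise moves to $J_{k+1}$. On the time
scale $1/\sigma$ it resembles a birth process with rates $a_k$. Started from
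$j$, that process reaches infinity at a finite time with moment generating
function
\[
\Phi_j(s)=\prod_{i\ge j}(1-s/a_i)^{-1}.
\]
The chain later re-enters the first cells almost uniformly. If $\alpha\le1$,
these cells carry little stationary mass, and one expects the relaxation rates
to be the $a_k$ themselves. If $\alpha>1$, they carry most of the mass, and
the rates should solve the renewal equation $\sum_j(1-\Phi_j(s))=0$.

Accordingly, with $\Phi_j$ as above, define
\begin{equation}\label{e.Z}
Z_\alpha(s)=
\begin{cases}
\displaystyle\prod_{k\ge1}(1-s/a_k)&\text{if }\alpha\le1,\\[3ex]
\displaystyle\sum_{m\ge1}m^{-\alpha}\prod_{k<m}(1-s/a_k)&\text{if }\alpha>1 .
\end{cases}
\end{equation}
This function is entire, because $\sum1/a_k<\infty$.

\begin{lemma}\label{lem.Z}
Let $\alpha>1$. Then $\sum_{j\ge1}(1-\Phi_j(s))=-sZ_\alpha(s)\Phi_1(s)$,
locally uniformly off the points $a_k$. Every zero of $Z_\alpha$ has positive
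real part, and there is a zero in $(1,2^{1+\alpha})$.
\end{lemma}

\begin{proof}
Put $X_m=\prod_{k\le m}(1-s/a_k)$, so that $X_{m-1}-X_m=sX_{m-1}/a_m$. Then
\[
1-\Phi_j=-\Phi_1\,(X_{j-1}-X_\infty)=-s\,\Phi_1\sum_{m\ge j}X_{m-1}/a_m ,
\]
and summing over $j$ gives the identity. If $\re s\le0$ and $s\ne0$, then
$|\Phi_j(s)|<1$ for all $j$, so the sum has positive real part. Finally
$Z_\alpha(0)>0$, $Z_\alpha(1)=1$ and $Z_\alpha(a_2)=2^{-\alpha}-1<0$.
\end{proof}

\section{Jump operators for the coarse-grained dynamics}\label{sec.jump}

\subsection{Set-up and notation}

Let $V=E_\e(BV)$, a closed subspace of $BV$. Since $\p_\e$ maps $BV$ into $V$,
restriction to $V$ changes neither the non-zero spectrum nor its
multiplicities. We work on $V$ from now on, and put
\[
A_\e=E_\e A,\qquad B_\e=E_\e B,\qquad R_{\e,n}=B_\e A_\e^{n-1}.
\]
In case (U), fix an integer $K\ge1$ and put $\beta=K^\alpha/3$. In case (O),
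put $K=1$ and fix any $\beta>0$. Statements below hold for sufficiently small
$\e$. The threshold and the constants $C$ may depend on the fixed parameters
unless we say otherwise, but $C$ never depends on $\e$.

Let $Qf=\chi_{[K\e,1]}f$ and $W=QV$. Then $\|Q\|\le2$, and each $f\in V$
splits as
\begin{equation}\label{e.split}
f=\sum_{j\le K}\nu_j(f)\,e_j+Qf,\qquad
\nu_j(f)=\int_{J_j}f,\qquad|\nu_j(f)|\le\e\|f\| .
\end{equation}
We have $e_{K+1}\in W$ and
\begin{equation}\label{e.birth}
A_\e e_k=(1-q_k)e_k+q_ke_{k+1},\qquad B_\e e_k=0\qquad(k\le K).
\end{equation}
Because $u(x)\le x$, the space $W$ is invariant under $A_\e$. In case (U) the
matrix of $A_\e$ is triangular with diagonal entries $\max(1-q_k,0)$, so
$A_\e|_W$ has spectral radius $1-q_{K+1}$. In case (O), $A_\e=A$ on $W$ and
$A^{n_\e}|_W=0$, where
\[
n_\e=\min\{n:y_n\le\e\}\sim\frac1{\alpha\sigma}.
\]
In both cases the rest of the spectrum of $A_\e$ consists of the simple
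eigenvalues $1-q_1,\dots,1-q_K$. In particular $A_\e^n\to0$. As $A_\e+B_\e$
preserves integrals, it follows that
\begin{equation}\label{e.mass}
\int A_\e^mf=\sum_{n>m}\int R_{\e,n}f\qquad(m\ge0).
\end{equation}

For $\lambda$ outside the spectrum of $A_\e$, define the \emph{jump operator}
$M_\e(\lambda)=B_\e(\lambda-A_\e)^{-1}$. It equals
$\sum_n\lambda^{-n}R_{\e,n}$ when $|\lambda|\ge1$, and $M_\e(1)$ is positive
and preserves integrals. Moreover
\begin{equation}\label{e.factor}
\lambda-\p_\e=(I-M_\e(\lambda))(\lambda-A_\e),\qquad
\int(I-M_\e(\lambda))f=(\lambda-1)\int(\lambda-A_\e)^{-1}f .
\end{equation}

\subsection{Tails of the jump operator}

The first lemma allows unequal cells. We will use that freedom to merge the
first $K$ Ulam cells into one.

\begin{lemma}\label{lem.mono}
There are $L\in\mathbb N$ and $\eta,C>0$, depending only on $T$, with the
following property. Let $E$ be the conditional expectation for a finite
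partition of $[0,1]$ into intervals of length at most $\eta$, the first being
$[0,t)$. Put $\tilde A=EA$ and $\rho=u(t)/t$. If $f=Ef$ is non-negative and
non-increasing, then for all $m\ge0$
\[
\sum_{n\ge m}\|B\tilde A^{n+L}f\|\le
C\min\bigl\{\|f\|_1,\ (m+1)^{-1/\alpha}\rho^{m/2}\|f\|_\infty\bigr\}.
\]
\end{lemma}

\begin{proof}
Choose $\delta\in(0,x_0)$ such that $u$ is concave on $[0,\delta]$, and $L$
such that $y_L\le\delta/4$. Put $\bar x=y_{L+1}/2$ and $\eta=\bar x/L$. There
is a partition point $\delta'\in[\delta/2,\delta]$. Write $f_n=\tilde A^nf$
and $F_n(x)=\int_0^xf_n$.

\emph{Monotonicity near $0$:} If $g\ge0$ is non-increasing on $[0,\delta')$,
then so are $Ag$ and $Eg$, and $\int_0^xEg\le\int_0^xg$ for $x\le\delta'$.
Hence each $f_n$ is non-increasing on $[0,\delta')$, and
\begin{equation}\label{e.F}
F_{n+1}(x)\le F_n(u(x))\qquad(x\le\delta').
\end{equation}
On the first cell $f_j$ equals $\rho^j\|f\|_\infty$. Taking
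$j=\lceil m/2\rceil$ and iterating \eqref{e.F},
\begin{equation}\label{e.Fm}
F_m(\bar x)\le F_j(u^{m-j}(\bar x))\le\rho^j\|f\|_\infty\,y_{m-j}
\le C(m+1)^{-1/\alpha}\rho^{m/2}\|f\|_\infty .
\end{equation}

\emph{The last $L$ steps:} The value of $\tilde Ag$ at $x$ depends only on the
values of $g$ within distance $\eta$ of $u(x)$, since $u$ is $1$-Lipschitz. By
induction, the value of $\tilde A^Lg$ at $x$ depends only on the values of $g$
within distance $L\eta=\bar x$ of $u^L(x)$. For $x\in[x_0,1]$ these points lie
in $[\bar x,\delta/2]$. Since $\|E\|\le1$, we get
\[
\|B\tilde A^Lf_n\|\le\|B\|\,\|A\|^L\,\|f_n\chi_{[\bar x,\delta/2]}\|
\le Cf_n(\bar x^+).
\]

\emph{Summation:} By monotonicity and \eqref{e.F},
\[
(\bar x-u(\bar x))\,f_n(\bar x^+)\le F_n(\bar x)-F_n(u(\bar x))
\le F_n(\bar x)-F_{n+1}(\bar x).
\]
The sum in the lemma is therefore at most $CF_m(\bar x)$. Now use \eqref{e.Fm}
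and $F_m(\bar x)\le\|f\|_1$.
\end{proof}

\begin{lemma}\label{lem.tail}
For $f\in V$, $m\ge1$ and $j\le K+1$,
\begin{align}
\sum_{n\ge m}\|R_{\e,n}Qf\|&\le C_0\,m^{-1/\alpha}e^{-\beta\sigma m}\|f\|,
\label{e.tailW}\\
\sum_{n\ge1}\|R_{\e,n}e_j\|&\le C,\label{e.taile}\\
\sum_{n\ge m}\|R_{\e,n}f\|&\le C(m^{-1/\alpha}+\e)\|f\| .\label{e.tailV}
\end{align}
In case (U) the constant $C_0$ does not depend on $K$.
\end{lemma}

\begin{proof}
The third estimate follows from the first two and \eqref{e.split}.

\emph{Case (U):} Apply Lemma~\ref{lem.mono} to the partition
$[0,K\e),J_{K+1},\dots,J_N$. Then $\tilde A=A_\e$ on $W$, so
$\|R_{\e,n}Qf\|\le\|B\tilde A^{n-1}Qf\|$. Also
$\rho=1-(1+o(1))K^\alpha\sigma$, so $\rho^{1/2}\le e^{-\beta\sigma}$. By the
Jordan decomposition, $Qf=g_1-g_2+i(g_3-g_4)$, where the $g_l$ are
non-negative, non-increasing step functions for this partition with
$\|g_l\|_\infty\le2\|Qf\|$. We may assume $\beta\sigma\le1$. The lemma then
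gives \eqref{e.tailW} for $m>L$, with a constant depending only on $T$. The
terms with $n\le L$ are at most $2\|B\|\,\|A\|^{n-1}\|f\|$, which covers
$m\le L$.

For \eqref{e.taile}, use the partition $J_1,\dots,J_N$ and apply the $L^1$
bound of Lemma~\ref{lem.mono} to both terms of
$e_j=\e^{-1}\chi_{[0,j\e)}-\e^{-1}\chi_{[0,(j-1)\e)}$. This bounds the sum
over $n>L$. The terms with $n\le L$ vanish, since $A_\e^{n-1}e_j$ is then
supported near $0$.

\emph{Case (O):} On $W$ we have $R_{\e,n}=E_\e R_n$, which vanishes there for
$n>n_\e$. Since $\sigma n_\e$ is bounded, \eqref{e.tailW} follows from
\eqref{e.dist}. The support of $e_2$ lies in $[y_{n_\e},y_{n_\e-2}]$, so
\begin{equation}\label{e.two}
R_{\e,n}e_2=0\quad\text{unless }n\in\{n_\e-1,n_\e\}.
\end{equation}
Now $\|e_2\|\le C/(\sigma\e)$ and $n_\e^{-1-1/\alpha}\asymp\sigma\e$, which
gives \eqref{e.taile} for $j=2$. By \eqref{e.birth},
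$R_{\e,n}e_1=\sum_{i=0}^{n-2}q_1(1-q_1)^iR_{\e,n-1-i}e_2$, and the case $j=1$
follows.
\end{proof}

\subsection{Stability on the unit circle}

\begin{lemma}\label{lem.LY}
Put $\theta_1=(1+\theta)/2$. Then
$\sum_{n\ge1}\|R_{\e,n}f\|\le\theta_1\|f\|+C\|f\|_1$ for all $f\in V$.
\end{lemma}

\begin{proof}
The function $\mathcal D=|T''|/(T')^2$ is integrable by (T). Both branches are
onto, so no boundary terms occur in
\[
\var Ag\le\var_{(0,x_0)}g+\int_0^{x_0}\mathcal D|g|,\qquad
\var Bg\le\theta\var_{(x_0,1)}g+\int_{x_0}^1\mathcal D|g| .
\]
For each $\zeta>0$ there is $C_\zeta$ with
$\int\mathcal D|g|\le\zeta\|g\|_\infty+C_\zeta\|g\|_1$. With \eqref{e.E} this
gives
\[
\var B_\e g\le\theta\,(\var g-\var A_\e g)
+(\zeta+C\e)\|g\|_\infty+C_\zeta\|g\|_1 .
\]
Sum over $g=A_\e^nf$ for $0\le n<m$. The first term telescopes, and
\[
\sum_{n\le m}\var R_{\e,n}f\le
\theta\var f+2^m(\zeta+C\e)\|f\|+mC_\zeta\|f\|_1 .
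\]
Also $\sum_n\|R_{\e,n}f\|_1\le\|f\|_1$, and \eqref{e.tailV} bounds the terms
with $n>m$. Choose $m$ large, then $\zeta$ small, then $\e$ small.
\end{proof}

For $|\lambda|\ge1$ the operator $\lambda M_\e(\lambda)$ does not increase
$L^1$ norms, so iteration gives
\begin{equation}\label{e.LY}
\|M_\e(\lambda)^kf\|\le|\lambda|^{-k}\bigl(\theta_1^k\|f\|+C\|f\|_1\bigr).
\end{equation}
By Hennion's theorem \cite{Hennion}, such an inequality, together with the
compact embedding of $V$ in $L^1$, bounds the essential spectral radius by
$\theta_1$. Thus $I-M_\e(\lambda)$ is Fredholm of index zero for
$|\lambda|\ge1$.

The range of $I-M_\e(1)$ contains only functions of integral zero, so
$M_\e(1)$ has a fixed point $f\ne0$. As in Lemma~\ref{lem.aper}, $|f|\in V$ is
fixed too. Hence there is a probability density $h_\e\in V$ with
$M_\e(1)h_\e=h_\e$, and $\|h_\e\|\le C$ by \eqref{e.LY}. Put
\[
\Pi_\e f=h_\e\int f,\qquad G_\e(\lambda)=I-M_\e(\lambda)+\Pi_\e .
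\]

\begin{lemma}\label{lem.stab}
As $\e\to0$:
\begin{enumerate}
\item $h_\e\to h$ uniformly;
\item for each $r_0>0$, $(I-M_\e(\lambda))^{-1}$ exists and is uniformly
bounded for $|\lambda|=1$, $|\lambda-1|\ge r_0$;
\item $G_\e(1)^{-1}$ exists and is uniformly bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that, along a sequence $\e\to0$, $\lambda_\e\to\lambda$ on the unit
circle and that $f_\e\in V$ is bounded in $BV$ and tends to $f$ in $L^1$. Then
$R_{\e,n}f_\e\to R_nf$ for each $n$, so by \eqref{e.tailV}
\begin{equation}\label{e.conv}
M_\e(\lambda_\e)f_\e\to M(\lambda)f\quad\text{in }L^1 .
\end{equation}
If $f$ is continuous and $f_\e\to f$ uniformly, the same argument gives
uniform convergence in \eqref{e.conv}.

\emph{1.} By \eqref{e.conv}, every $L^1$ limit point of $h_\e$ is a
probability density fixed by $M(1)$. So $h_\e\to h$ in $L^1$. For fixed $k$,
the uniform version of \eqref{e.conv} shows that $M_\e(1)^kE_\e h\to h$
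uniformly. By \eqref{e.LY},
\[
\|h_\e-M_\e(1)^kE_\e h\|\le C\theta_1^k+C\|h_\e-E_\e h\|_1 .
\]
Hence $\limsup\|h_\e-h\|_\infty\le C\theta_1^k$ for every $k$.

\emph{2.} Since the index is zero, a uniform lower bound for
$I-M_\e(\lambda)$ suffices. If there is none, we find a sequence with
$\|f_\e\|=1$ and $\|(I-M_\e(\lambda_\e))f_\e\|\to0$. By Lemma~\ref{lem.LY},
$\|f_\e\|_1$ is bounded away from $0$. Passing to a subsequence and using
\eqref{e.conv}, we obtain $0\ne f\in BV$ and $\lambda\ne1$ with
$M(\lambda)f=f$. This contradicts Lemma~\ref{lem.aper}.

\emph{3.} The index of $G_\e(1)$ is also zero. Suppose that $\|f_\e\|=1$ and
$\|G_\e(1)f_\e\|\to0$. Integrating gives $\int f_\e\to0$, and hence
$\|(I-M_\e(1))f_\e\|\to0$. As in part 2, we obtain a non-zero fixed point of
$M(1)$. Its integral is zero, which is impossible.
\end{proof}

\section{On the leading eigenvalues}\label{sec.eigen}

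We now move inside the unit circle. Fix $H>0$, and choose $K$ in case (U), or
$\beta$ in case (O), so that $\beta\ge4H$. Put
\[
\Omega=\{\lambda:|\lambda|\ge1-H\sigma\},\qquad z=1-\lambda=\sigma s,\qquad
r=|z|+\sigma .
\]
The set $\Omega$ lies outside the spectral radius of $A_\e|_W$. The only
singularities of $M_\e$ in $\Omega$ are therefore at the points $1-q_k$ with
$k\le K$. We measure the distance to them by
\[
\Delta=\min\Bigl\{1,\ \min_{k\le K}|z-q_k|/\sigma\Bigr\}.
\]
Let $\omega(r)$ be $r$, $r\log(1/r)$ or $r^{1/\alpha}$ according as
$\alpha<1$, $\alpha=1$ or $\alpha>1$.

\subsection{Reduction to a scalar equation}

By \eqref{e.birth}, for $j\le K$,
\begin{equation}\label{e.res}
(\lambda-A_\e)^{-1}e_j=\sum_{k=j}^K\frac{\pi_{j,k}}{q_k}\,e_k
+\pi_{j,K}\,(\lambda-A_\e)^{-1}e_{K+1},\qquad
\pi_{j,k}=\prod_{i=j}^k\frac{q_i}{q_i-z}.
\end{equation}
In particular $M_\e(\lambda)e_j=\pi_{j,K}M_\e(\lambda)e_{K+1}$.

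\begin{lemma}\label{lem.pert}
Let $\lambda\in\Omega$ and $\Delta>0$. Then $\|M_\e(\lambda)e_j\|\le C/\Delta$
for $j\le K$, and if $r\le1/2$,
\begin{equation}\label{e.pert}
\|M_\e(\lambda)-M_\e(1)\|\le C\bigl(\omega(r)+\e/\Delta\bigr).
\end{equation}
For each $r_0>0$ and all small $\e$, the spectrum of $\p_\e$ in $\Omega$ is
contained in $\{|\lambda|\le1,\ |z|<r_0\}$.
\end{lemma}

\begin{proof}
On $\Omega$ we have $|\lambda|^{-1}\le e^{2H\sigma}$, so
$|\lambda|^{-n}\le e^{\beta\sigma m}$ for $n<2m$. Applying \eqref{e.tailW} to
the blocks $2^im\le n<2^{i+1}m$ gives
\begin{equation}\label{e.weight}
\sum_{n\ge m}\max(1,|\lambda|^{-n})\,\|R_{\e,n}Qf\|\le Cm^{-1/\alpha}\|f\| .
\end{equation}
Since $|1-\lambda^{-n}|\le2r\min(n,\lceil1/r\rceil)\max(1,|\lambda|^{-n})$,
summing \eqref{e.weight} over $m\le\lceil1/r\rceil$ gives, for $r\le1/2$,
\begin{equation}\label{e.omega}
\sum_n|1-\lambda^{-n}|\,\|R_{\e,n}Qf\|\le C\omega(r)\|f\| .
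\end{equation}

Next, $\sum_n|\lambda|^{-n}\|R_{\e,n}e_{K+1}\|\le C$. For the terms with
$n\le2/(\alpha\sigma)$ this follows from \eqref{e.taile}. The other terms
vanish in case (O). In case (U) they sum to at most
$C\sigma^{1/\alpha}\|e_{K+1}\|\le C$, by \eqref{e.weight}. The points
$q_1,\dots,q_K$ are at least $\sigma$ apart, so $|\pi_{j,K}|\le C/\Delta$.
This proves the first assertion, and \eqref{e.pert} follows from it together
with \eqref{e.split} and \eqref{e.omega}.

If $|\lambda|>1$, then $I-M_\e(\lambda)$ is invertible by \eqref{e.LY}.
Suppose that $1-H\sigma\le|\lambda|\le1$ and $|z|\ge r_0$, and put
$\hat\lambda=\lambda/|\lambda|$. Then $\Delta=1$ at both $\lambda$ and
$\hat\lambda$, and $|\lambda^{-n}-\hat\lambda^{-n}|=|\lambda|^{-n}-1$. Using
\eqref{e.omega} at the point $|\lambda|$, we get
\[
\|M_\e(\lambda)-M_\e(\hat\lambda)\|\le C(\omega(\sigma)+\e)\to0 .
\]
So $I-M_\e(\lambda)$ is invertible by Lemma~\ref{lem.stab}. In both situations
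\eqref{e.factor} shows that $\lambda-\p_\e$ is invertible.
\end{proof}

Fix $\delta_0>0$ with $\delta_0\|G_\e(1)^{-1}\|\le1/2$ for all small $\e$.
Call $\lambda$ \emph{regular} if it is outside the spectrum of $A_\e$ and
$\|M_\e(\lambda)-M_\e(1)\|\le\delta_0$. At regular points $G_\e(\lambda)$ has
a uniformly bounded inverse, and we define
\[
h_{\e,\lambda}=G_\e(\lambda)^{-1}h_\e,\qquad d(\lambda)=1-\int h_{\e,\lambda}.
\]
These definitions do not involve $H$, $K$ or $\beta$. They give
\begin{gather}
(I-M_\e(\lambda))h_{\e,\lambda}=d(\lambda)h_\e,\qquad
h_{\e,\lambda}-h_\e=G_\e(\lambda)^{-1}(M_\e(\lambda)-M_\e(1))h_\e,
\label{e.hl}\\
\lambda-\p_\e=G_\e(\lambda)\,\bigl(I-G_\e(\lambda)^{-1}\Pi_\e\bigr)\,
(\lambda-A_\e).\label{e.three}
\end{gather}
The middle factor in \eqref{e.three} is a rank-one perturbation of $I$ with
determinant $d(\lambda)$. So a regular $\lambda$ lies in the spectrum of
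$\p_\e$ exactly when $d(\lambda)=0$, and then
$(\lambda-A_\e)^{-1}h_{\e,\lambda}$ is an eigenfunction.

Points very close to a pole need not be regular, so we count eigenvalues by
contours, using the theory of Gohberg and Sigal \cite{GS} (see also
\cite[Appendix C]{DZ}). Call an operator family $F$ \emph{admissible} on a
closed disc $D$ if it is meromorphic near $D$, its Laurent expansions have
finite-rank principal parts and Fredholm constant terms, and it is holomorphic
and invertible on $\partial D$. Such a family is invertible off a finite
subset of $D$, and products and inverses of admissible families are
admissible. The integer
$\ind F=(2\pi i)^{-1}\operatorname{tr}\oint_{\partial D}F^{-1}F'\,d\lambda$
has the following properties.
\begin{itemize}
\item It is additive under products.
\item It vanishes if $\|F_0^{-1}F-I\|<1$ on $\partial D$ for a constant
invertible $F_0$.
\item If $F-I$ has rank one, it is the winding number of $\det F$ along
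$\partial D$.
\item If $F(\lambda)=\lambda-\mathcal L$, it is the total algebraic
multiplicity of the spectrum of $\mathcal L$ in $D$.
\end{itemize}

\begin{lemma}\label{lem.count}
Let $D\subset\{|z|\le H\sigma\}$ be a closed disc whose boundary consists of
regular points with $d\ne0$. Then the spectrum of $\p_\e$ in $D$ consists of
eigenvalues, with total algebraic multiplicity
\[
\#\{k\le K:1-q_k\in D\}+(\text{winding number of $d$ along }\partial D).
\]
\end{lemma}

\begin{proof}
The family $\lambda-A_\e$ is admissible, being invertible on the subspace $W$
of codimension $K$. Its index is the first term. By \eqref{e.omega}, the
family $G_\e(1)-(M_\e(\lambda)-M_\e(1))Q$ is holomorphic and invertible on
$D$. It differs from $G_\e(\lambda)$ by a meromorphic family of rank at most
$K$. So $G_\e$ is admissible, and its index is zero because $\partial D$ is
regular. Now add the indices in \eqref{e.three}.
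\end{proof}

\subsection{Asymptotics of the scalar equation}

Put
\[
\nu_j=\nu_j(h_\e),\qquad\phi_j(\lambda)=\int M_\e(\lambda)e_j,\qquad
p_n=\int R_{\e,n}Qh_\e\ge0,\qquad
\Sigma(\lambda)=\sum_np_n(1-\lambda^{-n}).
\]
Then $\nu_j\sim h(0)\e$ by Lemma~\ref{lem.stab}, and
$\phi_j=\pi_{j,K}\phi_{K+1}$. Integrating the first identity in \eqref{e.hl}
gives $d(\lambda)=\int(M_\e(1)-M_\e(\lambda))h_{\e,\lambda}$. The second
identity lets us replace $h_{\e,\lambda}$ by $h_\e$ with a quadratic error.
Thus, for regular $\lambda\in\Omega$ with $r\le1/2$,
\begin{equation}\label{e.d}
d(\lambda)=\sum_{j\le K}\nu_j\,(1-\phi_j(\lambda))+\Sigma(\lambda)
+O\bigl(\omega(r)^2+\e^2/\Delta^2\bigr).
\end{equation}
We also record a consequence of \eqref{e.factor}, \eqref{e.mass} and
\eqref{e.tailW}. For $f\in W$ and $|s|\le H$,
\begin{equation}\label{e.key}
\Bigl|\int(I-M_\e(\lambda))f\Bigr|\le H\sigma\sum_{m\ge1}
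\min\bigl\{e^{2H\sigma m}\|f\|_1,\
C_0m^{-1/\alpha}e^{-\beta\sigma m/2}\|f\|\bigr\},
\end{equation}
since the left side equals $|z\sum_{m\ge1}\lambda^{-m}\int A_\e^{m-1}f|$.

\begin{lemma}\label{lem.phi}
Uniformly for $|s|\le H$, $\phi_{K+1}(1-\sigma s)$ tends to $\Phi_{K+1}(s)$ in
case (U), and to $e^{s/\alpha}$ in case (O).
\end{lemma}

\begin{proof}
Case (O) follows from \eqref{e.two}, \eqref{e.mass} and
$\sigma n_\e\to1/\alpha$. In case (U) let $K'>K$. Apply \eqref{e.key}, with
$K'$ in place of $K$, to $f=e_{K'+1}$, for which $\|f\|\le3/\e$. Splitting the
sum at $\sigma m=t$ gives
\[
|1-\phi_{K'+1}|\le Hte^{2Ht}+C_1t^{-1/\alpha}(K')^{-\alpha}
\]
for small $\e$, with $C_1$ independent of $t$ and $K'$. Hence
$\limsup_{\e\to0}\sup_{|s|\le H}|1-\phi_{K'+1}|$ tends to $0$ as
$K'\to\infty$. Now $\phi_{K+1}=\pi_{K+1,K'}\phi_{K'+1}$, and $\pi_{K+1,K'}$
tends to $\prod_{i=K+1}^{K'}(1-s/a_i)^{-1}$ uniformly, as $a_{K+1}>H$. Let
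$\e\to0$ and then $K'\to\infty$.
\end{proof}

\begin{lemma}\label{lem.small}
Let $\alpha\le1$, fix $\delta>0$, and put $\mu=\sum_{n\le1/r}np_n$. Let
$\e\to0$ and $z\to0$, with $\lambda\in\Omega$ regular and
$|z|\ge\delta\sigma$. Then $\mu\to\tau\in(0,\infty]$ and
\begin{equation}\label{e.dsmall}
d(\lambda)=-z\mu\,(1+o(1))-\sum_{j\le K}\nu_j\phi_j(\lambda)
+O(\e^2/\Delta^2).
\end{equation}
If also $\Delta\ge\delta$, then $d(\lambda)=-z\mu\,(1+o(1))$.
\end{lemma}

\begin{proof}
Here $r\asymp|z|$. For each $n$ we have $p_n\to\int R_nh$, and
$\sum_{n\ge m}p_n\le Cm^{-1/\alpha}$. So $\mu\to\tau$, by uniform summability
of $np_n$ if $\alpha<1$ and by Fatou's lemma if $\alpha=1$. For $n\le1/r$ we
have $1-\lambda^{-n}=-nz+O(n^2r^2)$. Using \eqref{e.weight} for larger $n$,
\[
|\Sigma(\lambda)+z\mu|\le Cr^2\sum_{m\le1/r}m^{1-1/\alpha}+Cr^{1/\alpha}.
\]
The right side is $o(r)$ if $\alpha<1$ and $O(r)$ if $\alpha=1$. In both cases
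it is $o(|z|\mu)$. The same is true of $\omega(r)^2$ and of
$\e\le Cr^{1/\alpha}$. So \eqref{e.dsmall} follows from \eqref{e.d}. If
$\Delta\ge\delta$, its last two terms are $O(\e)$ by Lemma~\ref{lem.pert}.
\end{proof}

\begin{lemma}\label{lem.large}
Consider case (U) with $\alpha>1$.
\begin{enumerate}
\item $\e^{-1}d(1-\sigma s)\to-h(0)\,sZ_\alpha(s)\Phi_1(s)$, locally uniformly
off the points $a_k$.
\item There are $r_0,H'>0$ such that, for small $\e$, every $\lambda\in\Omega$
with $|\lambda|\le1$ and $H'\sigma\le|z|\le r_0$ is regular and has
$\re d(\lambda)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} Take a compact set avoiding the $a_k$. Since $d$ does not depend on
$H$, we may assume that it lies in $|s|\le H$. On this set $\omega(r)=O(\e)$
and $\Delta$ is bounded below. Its points are therefore regular, and the error
in \eqref{e.d} is $O(\e^2)$. By Lemma~\ref{lem.phi}, $\phi_j\to\Phi_j$ for
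$j\le K$. By \eqref{e.key} with $f=Qh_\e$,
\[
|\Sigma(\lambda)|\le C\sigma\sum_{m\ge1}m^{-1/\alpha}e^{-\beta\sigma m/2}
\le C\beta^{1/\alpha-1}\e ,
\]
with $C$ independent of $K$. Divide \eqref{e.d} by $\e$, let $\e\to0$ and then
$K\to\infty$, and apply Lemma~\ref{lem.Z}.

\emph{2.} We first bound $t_n=\sum_{i>n}p_i=\int A_\e^nQh_\e$ from below. At a
grid point $x$ we have $\int_0^xA_\e g=\int_0^xg-\int_{u(x)}^xg$. As $A_\e$
does not increase the supremum norm and $h_\e\to h$ uniformly,
\[
t_n\ge\tfrac12(\min h)(x-K\e)-Cn\,x^{1+\alpha}.
\]
Let $x$ be the largest grid point not exceeding $bn^{-1/\alpha}$, where $b>0$
is a small constant. This gives $t_n\ge c_1n^{-1/\alpha}-C\e$ for all $n\ge1$,
with $c_1>0$. We also have $t_n\le Cn^{-1/\alpha}$. Hence there is
$b'\in(0,1)$ such that
\[
\sum_{b'/\vartheta<n\le1/\vartheta}p_n\ge\vartheta^{1/\alpha}-C\e
\qquad(0<\vartheta\le b').
\]
Write $\lambda=|\lambda|e^{\pm i\vartheta}$ with $0\le\vartheta\le\pi$. If
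$H'$ is large and $r_0$ is small, then $\Delta=1$, $\lambda$ is regular,
$\vartheta\le b'$ and $\vartheta\asymp r$. By \eqref{e.omega} at the point
$|\lambda|$,
\[
\re\Sigma(\lambda)\ge\sum_np_n(1-\cos n\vartheta)-\sum_np_n(|\lambda|^{-n}-1)
\ge(1-\cos b')\,\vartheta^{1/\alpha}-C\e .
\]
So \eqref{e.d} gives $\re d\ge c_2r^{1/\alpha}-C\e-Cr^{2/\alpha}$, where
$c_2>0$ and $C$ do not depend on $H'$ or $r_0$. Since
$r^{1/\alpha}\ge(cH')^{1/\alpha}\e$, this is positive for $H'$ large and $r_0$
small.
\end{proof}

\subsection{Eigenvalue scaling}

\begin{theorem}\label{th.main}
Let $Z=Z_\alpha$ in case (U), and let $Z(s)=1-s$ in case (O). Suppose that
$H>0$ is not the real part of a zero of $Z$. Then $Z$ has finitely many zeros
$s_1,\dots,s_\ell$ with real part less than $H$, counted with multiplicity.
For all small $\e$, the spectrum of $\p_\e:BV\to BV$ in
$\{|\lambda|\ge1-Hc\e^\alpha\}$ consists of exactly $\ell+1$ eigenvalues,
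counted with algebraic multiplicity. They can be labelled so that
\[
\lambda_1=1,\qquad\lambda_{k+1}=1-(s_k+o(1))\,c\,\e^\alpha
\qquad(1\le k\le\ell).
\]
In particular the spectral gap is asymptotic to $g_\alpha c\,\e^\alpha$, where
$g_\alpha$ is the least real part of a zero of $Z$. If $\alpha\le1$, then
$s_k=k^{1+\alpha}$, $g_\alpha=1$, and the eigenvalues above are real and
simple. If $\alpha>1$, then $0<g_\alpha<2^{1+\alpha}$.
\end{theorem}

\begin{proof}
\emph{Localisation:} There is $H'$ such that, for small $\e$, the spectrum in
$\Omega$ lies in $|s|<H'$. To see this, consider $\lambda\in\Omega$ with
$|\lambda|\le1$ and $H'\sigma\le|z|\le r_0$. For $H'$ large and $r_0$ small,
such points are regular and have $d\ne0$. For $\alpha>1$ this is
Lemma~\ref{lem.large}. For $\alpha\le1$ it follows from \eqref{e.pert} and
Lemma~\ref{lem.small}, because $\Delta=1$ when $H'\ge a_K+2$.
Lemma~\ref{lem.pert} excludes the remaining points with $|s|\ge H'$.

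\emph{Local count:} Fix a closed disc $D$ in the $s$-plane whose boundary
avoids the $a_k$ and the zeros of $sZ(s)$. We claim that, for small $\e$, the
number of eigenvalues with $s\in D$ equals the number of zeros of $sZ(s)$ in
$D$. For this step, increase $H$ (and with it $\beta$) until
$D\subset\{|s|\le H\}$. The boundary is regular by \eqref{e.pert}. The first
term in Lemma~\ref{lem.count} is the number of $a_k$ in $D$, where only $k=1$
is counted in case (O). If $\alpha\le1$, these $a_k$ are the zeros of $Z$ in
$D$, and by Lemma~\ref{lem.small} the function $d$ has the same winding number
as $s$. If $\alpha>1$, Lemma~\ref{lem.large} shows that $d$ has the winding
number of $sZ_\alpha\Phi_1$. This is the number of zeros of $sZ_\alpha$ in $D$
less the number of $a_k$ in $D$. The claim follows in both cases.

\emph{Conclusion:} Apply the claim to a large disc containing $\{|s|\le H'\}$,
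and to arbitrarily small discs about the zeros of $sZ(s)$ inside it. The
rescaled spectrum in the large disc converges to these zeros, with
multiplicity. For bounded $s$ we have
$|1-\sigma s|=1-\sigma\re s+O(\sigma^2)$. So an eigenvalue lies in $\Omega$
exactly when the corresponding zero has real part less than $H$. By
localisation all such zeros satisfy $|s|\le H'$, whichever large disc was
chosen, and so they are finite in number.

The single eigenvalue attached to $s=0$ is $1$, since $\p_\e$ preserves
integrals. If $\alpha\le1$, each small disc is centred on the real axis and
contains one eigenvalue, which is real because $\p_\e$ commutes with complex
conjugation. The bounds on $g_\alpha$ for $\alpha>1$ come from
Lemma~\ref{lem.Z}.
\end{proof}

For $\alpha<1$ the eigenvalue $\lambda_{k+1}$ is very close to the pole
$1-q_k$, and the residue there determines the difference. Define
\[
\kappa_k=\sum_{j=1}^k\ \prod_{i\ge j,\ i\ne k}\Bigl(1-\frac{a_k}{a_i}\Bigr)^{-1}
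\quad\text{in case (U)},\qquad
\kappa_1=e^{1/\alpha}\quad\text{in case (O)}.
\]

\begin{theorem}\label{th.second}
Let $\alpha<1$. For each fixed $k\ge1$ in case (U), and for $k=1$ in case (O),
\[
1-\lambda_{k+1}=q_k+\kappa_k\,\frac{f^*(x_0)}{T'(x_0^+)}\,\e+o(\e).
\]
\end{theorem}

\begin{proof}
Take $H>a_k$, and write $z=q_k+\e w$ with $w$ in a compact subset of
$\mathbb C\setminus\{0\}$. Since $\e=o(\sigma)$, we have $s\to a_k$ and
$\Delta=\e|w|/\sigma$. Thus $\e/\Delta=O(\sigma)$, and $\lambda$ is regular.
The $k$th factor in the products $\pi_{j,K}$ is $-q_k/(\e w)$, and it is
present exactly when $j\le k$. By Lemma~\ref{lem.phi},
\[
q_k^{-1}\sum_{j\le K}\nu_j\phi_j(\lambda)\to-\frac{h(0)\kappa_k}{w}.
\]
So \eqref{e.dsmall} and \eqref{e.gamma} give, uniformly in $w$,
\[
\frac{d(\lambda)}{q_k}\to-\tau+\frac{h(0)\kappa_k}{w}
=-\tau\,\frac{w-\gamma\kappa_k}{w}.
\]
Apply Lemma~\ref{lem.count} to a disc $|w-\gamma\kappa_k|\le\delta$ whose
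boundary avoids $0$. If the disc contains $0$, it contains one point $1-q_k$
and the winding number is $0$. Otherwise it contains no such point and the
winding number is $1$. In either case it contains one eigenvalue, which must
be $\lambda_{k+1}$. Finally, $\delta$ can be taken arbitrarily small.
\end{proof}

\subsection{Shape of the second eigenfunction}

\begin{theorem}\label{th.shape}
Let $\alpha<1$, and let $\psi_\e=\psi_\e^+-\psi_\e^-$ be the real
eigenfunction for $\lambda_2$ with $\|\psi_\e\|_1=1$ and a suitable sign. Then
$\psi_\e^+\to\frac12f^*$ in $L^1$, and
\begin{equation}\label{e.profile}
2\int_0^{t\e}\psi_\e^-\to
\begin{cases}
\prod_{i>t}(1-i^{-1-\alpha})&\text{in case (U), for integers }t\ge1,\\[1ex]
\exp(-t^{-\alpha}/\alpha)&\text{in case (O), for real }t\ge1 .
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Take $H>1$ and $\lambda=\lambda_2$. Since $\kappa_1>0$, the previous proof
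shows that $\lambda$ is regular and that $\|M_\e(\lambda)-M_\e(1)\|\to0$. So
$\psi=\tau^{-1}(\lambda-A_\e)^{-1}h_{\e,\lambda}$ is a real eigenfunction. By
\eqref{e.hl}, $h_{\e,\lambda}$ is bounded in $BV$ and tends to $h$ uniformly;
in particular it is positive. We split it as in \eqref{e.split}.

\emph{The part in $W$:} By \eqref{e.mass} and \eqref{e.tailW}, the $m$th term
of $\sum_{m\ge1}\lambda^{-m}A_\e^{m-1}Qh_{\e,\lambda}$ has $L^1$ norm at most
$Cm^{-1/\alpha}$. By dominated convergence the sum tends to $\tau f^*$ in
$L^1$.

\emph{The cells $2\le j\le K$:} On functions vanishing on $J_1$, the spectral
radius of $A_\e$ is less than $\lambda$. Hence $(\lambda-A_\e)^{-1}e_j\ge0$
for $2\le j\le K+1$. By \eqref{e.factor} and Lemma~\ref{lem.phi}, its integral
is $(\phi_j-1)/z=O(1/\sigma)$. These cells contribute $O(\e/\sigma)=o(1)$ in
$L^1$.

\emph{The first cell:} Its contribution to $\psi$ is
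\[
\frac{\nu_1(h_{\e,\lambda})}{\tau(q_1-z)}\,g_\e,\qquad
g_\e=e_1+q_1(\lambda-A_\e)^{-1}e_2\ge0 .
\]
The coefficient tends to $-1/\kappa_1$ by Theorem~\ref{th.second}, and
$\int g_\e=1+q_1(\phi_2-1)/z\to\kappa_1$. Therefore
\begin{equation}\label{e.psi}
\|\psi-f^*+g_\e/\kappa_1\|_1\to0 .
\end{equation}
In case (U), formula \eqref{e.res} with $K\ge t$ gives
\[
\int_0^{t\e}g_\e\to1+\sum_{k=2}^t\frac1{a_k}\prod_{i=2}^k(1-1/a_i)^{-1}
=\prod_{i=2}^t(1-1/a_i)^{-1}.
\]
In case (O), let $n(t)$ be the least $n$ with $T^n(\e)\ge t\e$. By
\eqref{e.abel}, $\sigma n(t)\to(1-t^{-\alpha})/\alpha$. The integral of
$A^ne_2$ over $[0,t\e]$ is $1$ for $n\le n(t)-2$ and $0$ for $n\ge n(t)$. So
\[
\int_0^{t\e}g_\e=1+q_1\sum_{n<n(t)}\lambda^{-n-1}+O(\sigma)
\to\exp\bigl((1-t^{-\alpha})/\alpha\bigr).
\]
After division by $\kappa_1$ these are the limits in \eqref{e.profile}, and
they tend to $1$ as $t\to\infty$. Thus the mass of $g_\e$ concentrates at $0$,
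and $\min(f^*,g_\e/\kappa_1)\to0$ in $L^1$. By \eqref{e.psi}, $\psi^+\to f^*$
and $\psi^--g_\e/\kappa_1\to0$ in $L^1$. It remains to divide by
$\|\psi\|_1\to2$.
\end{proof}

\subsection{Identification with the tower eigenfunction}

The eigenfunction in \cite{FMS} is built on a tower and is only known there to
be H\"older for a symbolic metric. To apply our results to it, we check that
it has bounded variation.

\begin{corollary}\label{cor.fms}
Consider case (O) with $\e=y_n$ and $n$ large. The eigenvalue $\lambda^\e$ of
\cite[Theorems 5.4 and 5.6]{FMS} equals $\lambda_2$. It is simple on $BV$, and
$1-\lambda^\e=q_1+e^{1/\alpha}\gamma\e+o(\e)$. For each $H>0$ and all large
$n$, every point of the spectrum other than $1$ and $\lambda^\e$ has modulus
less than $1-Hc\e^\alpha$.
\end{corollary}

\begin{proof}
Write $\lambda=\lambda^\e$. By \eqref{e.fms} and Theorems~\ref{th.main}
and~\ref{th.second}, it suffices to show that the projection of the tower
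eigenfunction to $[0,1]$ lies in $BV$. Let $\varphi$ be its restriction to the
base $Y=[x_0,1]$ of the positive tower. Both towers have finitely many levels.
The eigenfunction is constant on each level of the negative tower, and is a
multiple of a restriction of $\varphi$ on each level of the positive one. So
we need only prove that $\varphi$, or equivalently $B\varphi$, has bounded
variation.

On the base, the eigenvalue equation reads
$\varphi=\sum_{k\le n}\lambda^{-k}\chi_YA^{k-1}B\varphi+g$. Here $g$ is the
contribution of the top of the negative tower, a multiple of
$\chi_YA^nB1\in BV$. Applying $B$,
\begin{equation}\label{e.base}
B\varphi=\hat MB\varphi+Bg,\qquad\hat M=\sum_{k\le n}\lambda^{-k}R_k .
\end{equation}
Since $\lambda\to1$ and $\lambda^{-n}$ is bounded, \eqref{e.dist} gives
$\|\hat M-M(1)\|\to0$. So on $BV$ we have
$\hat M^m=\varrho^m\hat\Pi+\hat N^m$ for $m\ge1$, where $\hat\Pi$ is a
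rank-one projection, $\varrho\to1$ is real, and $\|\hat N^m\|\le C\theta_2^m$
with $\theta_2<1$ independent of $n$.

The function $\hat M^mB\varphi$ is a positive combination of terms
$\xi'\cdot\varphi\circ\xi$, where $\xi=v\circ\xi_{k_1}\circ\dots\circ\xi_{k_m}$
and all $k_i\le n$. The range of $\xi$ is a cylinder of length $m$ for the
first return map to $Y$. By conditions (C1.b) and (C1.c) of \cite{FMS},
$\varphi$ is bounded and oscillates by at most $C\theta_2^m$ on such a
cylinder, after increasing $\theta_2<1$ independently of $n$. Replace each
$\varphi\circ\xi$ by its mean. By bounded distortion and
$\|\hat M^m\|\le C\varrho^m$, this produces a function $\varphi_m$ with
\[
\|\varphi_m\|\le C\varrho^m,\qquad
\|\hat M^mB\varphi-\varphi_m\|_\infty\le C(\theta_2\varrho)^m .
\]
Apply the positive operator $\hat M^m$ once more. The $L^\infty$ distance from
$\hat M^{2m}B\varphi$ to the range of $\hat\Pi$ is at most
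$C(\theta_2\varrho^2)^m+C(\theta_2\varrho)^m$. For large $n$ this tends to $0$
as $m\to\infty$. Iterating \eqref{e.base} $2m$ times and letting $m\to\infty$,
we find that $B\varphi-Bg-\sum_{j\ge1}\hat N^jBg$ belongs to the range of
$\hat\Pi$, a line in $BV$. Hence $B\varphi\in BV$.
\end{proof}

\section{Numerics}\label{sec.num}

We have made no new computations, and the proofs use none. Two published sets
of data can be compared with the theorems.

\paragraph{The correction of order $1/N$.}
Table~1 of \cite{FMS} lists, for $\alpha=1/2$, the Ulam gap $1-\lambda_2$ and
the exit probability $\e_2/\e_1$ of a Markov cell of length close to $1/N$.
The latter differs from the Ulam value $q_1$ by $O(N^{-2\alpha})=O(1/N)$. So
Theorem~\ref{th.second} predicts that $N(1-\lambda_2-\e_2/\e_1)$ stays
bounded, whereas the window \eqref{e.fms} would allow growth like $N^{1/2}$.
The published figures give the following values.
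\begin{center}
\small
\begin{tabular}{|l|ccccccccc|}
\hline
$N$&100&200&500&1000&2000&5000&10000&20000&50000\\
\hline
$N(1-\lambda_2-\e_2/\e_1)$&0.87&0.90&0.94&1.05&1.12&1.20&1.22&1.17&1.26\\
\hline
\end{tabular}
\end{center}

\paragraph{Higher eigenvalues.}
For the left branch $x+2x^2$ and $N=12000$, Ermann and Shepelyansky
\cite[Figure 6]{ES} report $\lambda_2\approx0.9998$ and
$\lambda_4\approx0.9983$. The leading terms in Theorem~\ref{th.main} are
$1-2/N\approx0.9998$ and $1-18/N=0.9985$. Their right branch has unbounded
derivative and falls outside our hypotheses, so this comparison is only
indicative.

\paragraph{The case $\alpha>1$.}
Here Theorem~\ref{th.main} reduces the asymptotics of the leading eigenvalues
to the zeros of the series \eqref{e.Z}, which depends on $\alpha$ alone. We
have not determined whether all of these zeros are real.

\begin{thebibliography}{99}
\small

\bibitem{Aaronson} J.~Aaronson, \emph{An Introduction to Infinite Ergodic
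Theory}, American Mathematical Society, 1997.

\bibitem{BBD} W.~Bahsoun, C.~Bose and Y.~Duan, Rigorous pointwise
approximations for invariant densities of nonuniformly expanding maps,
\emph{Ergodic Theory Dynam. Systems} 35 (2015); arXiv:1301.4033.

\bibitem{Blank} M.~Blank, Finite rank approximations of expanding maps with
neutral singularities, \emph{Discrete Contin. Dyn. Syst.} 21 (2008);
arXiv:0709.2564.

\bibitem{BT} C.~Bonanno and S.~N.~Tikekar, On the escape rate for intermittent
maps with holes shrinking around the indifferent fixed point,
arXiv:2601.15908 (2026).

\bibitem{DF} M.~F.~Demers and B.~Fernandez, Escape rates and singular limiting
distributions for intermittent maps with holes, \emph{Trans. Amer. Math. Soc.}
368 (2016), 4907--4932.

\bibitem{DT} M.~F.~Demers and M.~Todd, Slow and fast escape for open
intermittent maps, \emph{Comm. Math. Phys.} 351 (2017); arXiv:1603.05706.

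\bibitem{DZ} S.~Dyatlov and M.~Zworski, \emph{Mathematical Theory of
Scattering Resonances}, American Mathematical Society, 2019.

\bibitem{ES} L.~Ermann and D.~L.~Shepelyansky, Google matrix and Ulam networks
of intermittency maps, \emph{Phys. Rev. E} 81 (2010); arXiv:0911.3823.

\bibitem{FMS} G.~Froyland, R.~Murray and O.~Stancevic, Spectral degeneracy and
escape dynamics for intermittent maps with a hole, \emph{Nonlinearity} 24
(2011), 2435--2463. Numbering refers to arXiv:1012.2149.

\bibitem{GS} I.~C.~Gohberg and E.~I.~Sigal, An operator generalization of the
logarithmic residue theorem and the theorem of Rouch\'e, \emph{Math. USSR Sb.}
13 (1971), 603--625.

\bibitem{Gouezel} S.~Gou\"ezel, Sharp polynomial estimates for the decay of
correlations, \emph{Israel J. Math.} 139 (2004), 29--65.

\bibitem{Hennion} H.~Hennion, Sur un th\'eor\`eme spectral et son application
aux noyaux lipchitziens, \emph{Proc. Amer. Math. Soc.} 118 (1993), 627--634.

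\bibitem{KLB} Z.~Kaufmann, H.~Lustfeld and J.~Bene, Eigenvalue spectrum of the
Frobenius--Perron operator near intermittency, \emph{Phys. Rev. E} 53 (1996),
1416.

\bibitem{KL} G.~Keller and C.~Liverani, Stability of the spectrum for transfer
operators, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 28 (1999),
141--152.

\bibitem{KM} G.~Knight and S.~Munday, Escape rate scaling in infinite measure
preserving systems, \emph{J. Phys. A} 49 (2016).

\bibitem{KWW} A.~Korepanov, Y.~Wei and C.~Wormell, Rigorous and effective
numerics for Liverani--Saussol--Vaienti maps, arXiv:2610.01879 (2026).

\bibitem{Li} T.-Y.~Li, Finite approximation for the Frobenius--Perron
operator. A solution to Ulam's conjecture, \emph{J. Approx. Theory} 17 (1976),
177--186.

\bibitem{LSV} C.~Liverani, B.~Saussol and S.~Vaienti, A probabilistic approach
to intermittency, \emph{Ergodic Theory Dynam. Systems} 19 (1999), 671--685.

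\bibitem{Murray} R.~Murray, Ulam's method for some non-uniformly expanding
maps, \emph{Discrete Contin. Dyn. Syst.} 26 (2010), 1007--1018.

\bibitem{PS} T.~Prellberg and J.~Slawny, Maps of intervals with indifferent
fixed points: thermodynamic formalism and phase transitions, \emph{J. Stat.
Phys.} 66 (1992), 503--514.

\bibitem{Rychlik} M.~Rychlik, Bounded variation and invariant measures,
\emph{Studia Math.} 76 (1983), 69--80.

\bibitem{Sarig} O.~Sarig, Subexponential decay of correlations, \emph{Invent.
Math.} 150 (2002), 629--653.

\bibitem{Ulam} S.~M.~Ulam, \emph{A Collection of Mathematical Problems},
Interscience, 1960.

\end{thebibliography}

\end{document}
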